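\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,booktabs}
\usepackage[headings]{fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\num}{\operatorname{num}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sg}{\mathsf g}
\newcommand{\sx}{\mathsf x}
\newcommand{\su}{\mathsf u}
\newcommand{\se}{\mathsf e}
\newcommand{\opc}{{\rm c}}
\newcommand{\copt}{{\rm c}^{\rm opt}_{2,1}}
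\newcommand{\sH}{\mathscr H}
\newcommand{\sR}{\mathscr H^{\rm Rad}}
\newcommand{\sE}{\mathscr E}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{Class Numbers, Finite Groups and Congruent Numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Duncan and Mertens classified the optimal modules of weight $2$ and index $1$ for the groups of prime order and for the Mathieu group $\sM_{11}$. The graded dimension of such a module is a multiple of the generating function of the Hurwitz class numbers, and the central question is which multiples occur. We answer this question for every finite group, up to a divisor of $12$, in terms of element orders and centralizers. Neither of our two bounds can be improved, and we obtain exact answers for all five Mathieu groups and the monster. We also extend their criterion for non-congruent numbers from the class of $3$ modulo $24$ to the class of $3$ modulo $8$ for $\sM_{11}$, and to all square-free integers for the O'Nan group.
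\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

An optimal module for a finite group realizes class numbers as dimensions of virtual representations, subject to a strong modularity condition on the graded traces. These modules were introduced by Cheng, Duncan and Mertens \cite{CDM1,CDM2}, who studied them for particular groups. Here we treat all finite groups at once.

\subsection{Motivation}\label{sec:int-mtv}

Let $\sG$ be a finite group and let $W=\bigoplus_D W_D$ be a virtual $\sG$-module graded by the discriminants $D\leq 0$. One calls $W$ {\em $\opc$-optimal} if for each $\sg\in\sG$ the series
\begin{gather}\label{eqn:phiW}
\phi^W_\sg(\tau,z):=\sum_{n,s\in\ZZ}\tr(\sg|W_{s^2-4n})q^ny^s
\end{gather}
is a holomorphic mock Jacobi form of weight $2$, index $1$ and level $o(\sg)$ that has constant term $-\opc$ at the infinite cusp and vanishes at the other cusps. This forces $\dim W_D=12\opc H(D)$, where $H(D)$ is the Hurwitz class number. The values of $\opc$ that occur are the multiples of a positive integer $\copt(\sG)$, and two modules with the same $\opc$ differ by cusp forms. So the existence problem for optimal modules is the problem of computing $\copt(\sG)$.

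It is proved in \cite{CDM1} that
\begin{gather}\label{eqn:prime}
\copt(\ZZ/\ell\ZZ)=\num\left(\frac{\ell+1}{6}\right)
\end{gather}
for $\ell$ prime, where $\num$ denotes the numerator. The case of other finite groups is posed there as a problem. In \cite{CDM2} umbral moonshine is used to prove that $\copt(\sM_{11})=2$, and to prove a variant in which the elements of orders $4$ and $8$ carry multiplier systems. The variant has an arithmetic consequence (Theorem 4.3.1 of op.\ cit.): a square-free $n\equiv3\bmod 24$ is not a congruent number if the irreducible $\sM_{11}$-module of dimension $55$ occurs in $W_{-n}$.

These results suggest two questions.
\begin{enumerate}
\item What is $\copt(\sG)$ for a general finite group, where no moonshine module is available?
\item Can optimal modules detect non-congruent numbers in every residue class, and how much of a converse holds?
\end{enumerate}

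\subsection{Methods}\label{sec:int-mth}

The main difficulty in the first question is that each $\phi^W_\sg$ may be changed by a cusp form.

For a lower bound we need an obstruction that no cusp form can remove. The class number relations contain a term that depends on which of two complementary divisors is larger, and no modular form can imitate this behaviour modulo an integer. Beckwith, Raum and Richter \cite{BRR} used this tension to study congruences for $H(D)$. We use it to show that the mock part of an optimal module is integral.

For an upper bound we must construct cusp forms that cancel the denominators of Eisenstein series. At prime level this is done in \cite{CDM1} with theta series of a definite quaternion algebra. No such algebra ramifies at exactly an even number of finite primes, so we argue by duality instead. Through the Shintani lift, a linear relation between coefficients of cusp forms gives a cycle on $Y_0(n)$ that bounds on $X_0(n)$. Integrating an Eisenstein differential over this cycle gives the congruence we need, up to the class number of an auxiliary field. We control that class number with the trace formula and Galois representations, following an approach of Wiles \cite{Wil15}.

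\subsection{Results}\label{sec:int-res}

Let $\iota(N)$ be the index of $\Gamma_0(N)$ in $\SL_2(\ZZ)$, and let $\kappa(\sG)$ be the least positive integer $\kappa$ for which
\begin{gather}\label{eqn:theta}
\sg\mapsto\kappa\,\vartheta(\sg),\qquad \vartheta(\sg):=\frac{\mu(o(\sg))^2}{\iota(o(\sg))},
\end{gather}
is a virtual character of $\sG$. Our main result, Theorem \ref{thm:main}, states that
\begin{gather}\label{eqn:main}
\copt(\sG)\ \big|\ \kappa(\sG)\ \big|\ 12\,\copt(\sG)
\end{gather}
for every finite group $\sG$. Proposition \ref{pro:kappa} evaluates $\kappa(\sG)$. In particular, for every prime $p\geq5$ we have the exact formula
\begin{gather}\label{eqn:pgeq5}
v_p(\copt(\sG))=\max_{\sx}\Big(v_p(\iota(o(\sx)))+\max\{v_p(\#C_\sG(\sx))-1,0\}\Big),
\end{gather}
where $\sx$ runs over the elements of order prime to $p$.

A refinement of the upper bound often settles the primes $2$ and $3$ as well. In Theorem \ref{thm:spor} we find that $\copt$ takes the values $2$, $24$, $16$, $16$ and $384$ on $\sM_{11}$, $\sM_{12}$, $\sM_{22}$, $\sM_{23}$ and $\sM_{24}$, and we compute it for the monster. The first value recovers the result of \cite{CDM2} without umbral moonshine.

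One might hope that $\copt(\sG)=\num(\kappa(\sG)/12)$ always holds. Proposition \ref{pro:sharp} shows that this fails at $2$ and at $3$ by as much as (\ref{eqn:main}) allows. We do not determine the exact powers of $2$ and $3$ for all groups.

Theorem \ref{thm:cng} addresses the second question. For $\sM_{11}$ it covers all square-free $n\equiv3\bmod8$. For a class of groups that includes the O'Nan group, equipped with suitable multiplier systems, it covers all square-free $n$. In each case a single trace is non-zero if and only if $n$ is non-congruent and the relevant Tate--Shafarevich group is finite, and this trace then determines the order of that group. The arithmetic input here is due to Tunnell \cite{Tun}, Burungale--Tian \cite{BT} and Burungale--Flach \cite{BF}. What we add is the realization in optimal modules.

\subsection{Overview}

Notation is collected in \S~\ref{sec:not}. In \S~\ref{sec:prp} we assemble what we need about class numbers, Jacobi forms, optimality and characters. The two modular ingredients of the main theorem are proved in \S~\ref{sec:res-cng}, and the theorem itself in \S~\ref{sec:res-mod}. Examples follow in \S~\ref{sec:res-exa}, and congruent numbers are treated in \S~\ref{sec:res-art}.

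\section{Notation}\label{sec:not}

\begin{footnotesize}
\begin{list}{}{\itemsep -1pt \labelwidth 16ex \leftmargin 17ex}
\item[$A_{\ell,k}$] An operator that raises the level by $\ell^k$. See (\ref{eqn:A}).
\item[$\beta_p(n)$] The exponent of $p$ in the denominator of $\sR_n$ modulo cusp forms. See \S~\ref{sec:prp-opt}.
\item[$C_\phi(D)$] The coefficient of a series $\phi$ at the discriminant $D$. See \S~\ref{sec:prp-cln}.
\item[$\delta_k$] The indicator function of the solutions to $\su^{p^k}=\se$ in a $p$-group.
\item[$\se$] The identity element of a group.
\item[$e(\sP)$] An exponent attached to a $p$-group. See (\ref{eqn:e}).
\item[$\sE_n$] An Eisenstein series of square-free level $n$. See (\ref{eqn:E}).
\item[$\sH_N$, $\sH$] Generating functions of Hurwitz class numbers. See (\ref{eqn:HN}).
\item[$\sR_N$] A $1$-optimal form of level $N$. See (\ref{eqn:Rad}).
\item[$J(N)$, $S(N)$] The holomorphic and the cuspidal Jacobi forms of weight $2$ and index $1$ for $\Gamma_0(N)\ltimes\ZZ^2$.
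\item[$\kappa(\sG)$, $\vartheta$] See (\ref{eqn:theta}).
\item[$\sP_\sx$] A Sylow $p$-subgroup of the centralizer of $\sx$.
\item[$q$, $y$] The functions $e^{2\pi i\tau}$ and $e^{2\pi iz}$.
\item[$\rad(n)$] The product of the primes that divide $n$.
\item[$R(\sG)_{(p)}$] The span of the irreducible characters of $\sG$ over the localization $\ZZ_{(p)}$.
\item[$V_\ell$, $X_\ell$, $Y_\ell$] Operators on series. See (\ref{eqn:ops}).
\end{list}
\end{footnotesize}

\section{Preparation}\label{sec:prp}

Our conventions for mock Jacobi forms and optimality are those of \S~3 of \cite{CDM2}. The letters $\ell$ and $p$ always denote primes.

\subsection{Class Numbers}\label{sec:prp-cln}

By a {\em series} we mean an expression $\phi=\sum_{n,s}C_\phi(s^2-4n)q^ny^s$, where $C_\phi$ vanishes away from the discriminants $D\leq0$. It is {\em $p$-integral} if its coefficients lie in $\ZZ_{(p)}$. Define operators on series by
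\begin{gather}\label{eqn:ops}
C_{X_\ell\phi}(D):=\left(\frac D\ell\right)C_\phi(D),\qquad
C_{V_\ell\phi}(D):=C_\phi(D/\ell^2),\qquad Y_\ell:=X_\ell+\ell V_\ell.
\end{gather}
Operators attached to distinct primes commute, and we have $X_\ell^3=X_\ell$ and $X_\ell V_\ell=0$. Put $A_{\ell,0}:=1$ and
\begin{gather}\label{eqn:A}
A_{\ell,1}:=\frac{1-\ell Y_\ell}{1-\ell^2},\qquad
A_{\ell,2}:=(1-X_\ell^2)A_{\ell,1},\qquad
A_{\ell,k+2}:=V_\ell A_{\ell,k}\quad(k\geq1).
\end{gather}

Let $\mathcal Q_N(D)$ be the set of integral binary quadratic forms $[a,b,c]$ of discriminant $D$ with $N|a$. The series $\sH_N$ has constant term $-\iota(N)/12$, and its coefficient at $D<0$ is
\begin{gather}\label{eqn:HN}
H_N(D):=\sum_{Q\in\mathcal Q_N(D)/\Gamma_0(N)}\frac1{\#\Gamma_0(N)_Q}
=\sum_{Q\in\mathcal Q_1(D)/\SL_2(\ZZ)}\frac{z_N(Q)}{\#\SL_2(\ZZ)_Q}.
\end{gather}
Here $z_N(Q)$ is the number of zeros of $Q$ on $\PP^1(\ZZ/N\ZZ)$. It is multiplicative in $N$, and
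\begin{gather}\label{eqn:z}
z_\ell(Q)=\begin{cases}1+\ell&\text{if $Q\equiv0\bmod\ell$,}\\
1+\left(\frac{\operatorname{disc}Q}{\ell}\right)&\text{otherwise.}\end{cases}
\end{gather}
We write $\sH:=\sH_1$ and $H:=H_1$. Following \cite{CDM1} we set
\begin{gather}\label{eqn:Rad}
\sR_N:=\frac{12}{\varphi(N)}\sum_{M|N}\mu\left(\frac NM\right)\frac M{\iota(M)}\sH_M.
\end{gather}

\begin{lem}\label{lem:rad}
We have $\sR_N=12\big(\prod_{\ell^k\|N}A_{\ell,k}\big)\sH$.
\end{lem}
\begin{proof}
Let $N=\ell^kM$ with $\ell\nmid M$, and drop the subscript $\ell$. We claim that $\sH_N=Z_k\sH_M$, where
\[
Z_0=1,\qquad Z_1=1+Y,\qquad Z_k=X^2+X+\frac{\iota(\ell^k)}{\iota(\ell^{k-2})}VZ_{k-2}\quad(k\geq2).
\]
For $k=1$ this is (\ref{eqn:z}). For $k\geq2$ and $\ell\nmid D$ it is Hensel's lemma. For $k\geq 2$ and $\ell|D$ the map $[a,b,c]\mapsto[a/\ell^2,b/\ell,c]$ is a bijection $\mathcal Q_N(D)\to\mathcal Q_{N/\ell^2}(D/\ell^2)$. It carries the action of $\Gamma_0(N)$ to that of a subgroup of index $\iota(\ell^k)/\iota(\ell^{k-2})$ in $\Gamma_0(N/\ell^2)$. The constant terms agree too, so the claim holds.

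It follows that (\ref{eqn:Rad}) factors over the prime powers $\ell^k\|N$. The factor for $k=1$ is $\frac1{\ell-1}(\frac{\ell}{\ell+1}Z_1-1)=A_{\ell,1}$. For $k\geq2$ it is $\ell^{2-k}(Z_k-Z_{k-1})/(\ell^2-1)$. This equals $A_{\ell,k}$ because $Z_2-Z_1=X^2-1+\ell^2V$ and $Z_3-Z_2=\ell V(\ell Y-1)$, while $Z_k-Z_{k-1}=\ell^2V(Z_{k-2}-Z_{k-3})$ for $k\geq4$.
\end{proof}

We also need fields with prescribed inert primes whose class number $h(\Delta)$ is prime to $p$. The theorem of Wiles \cite{Wil15} on this problem excludes inert primes $\ell$ with $\ell\equiv1\bmod p$ and $\ell\equiv-1\bmod 4$. We cannot avoid such primes, so we give a proof.

\begin{lem}\label{lem:indiv}
Let $n$ be odd and square-free, with $p\nmid n$. There are infinitely many fundamental discriminants $\Delta<0$ such that $p\nmid h(\Delta)$ and $\left(\frac\Delta\ell\right)=-1$ for all $\ell|n$.
\end{lem}
\begin{proof}
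For $p=2$ take $-\Delta$ prime, and use Dirichlet's theorem and genus theory. For $p=3$ use the Davenport--Heilbronn theorem in arithmetic progressions \cite{NH}: the $3$-torsion of the class group has average order $2$ over the $\Delta$ in question.

Let $p\geq5$. It suffices to find one $\Delta$, and we may assume $n>1$. Indeed, any given $\Delta$ is excluded by multiplying $n$ by a large prime that splits in $\QQ(\sqrt\Delta)$.

Choose an odd integer $a$ such that $\ell\|a$ for all $\ell|n$, and $p\nmid a(1+432a)$. The elliptic curve $v^2+uv=u^3+a$ has $c_4=1$ and discriminant $-a(1+432a)$, so it is semistable. Let $\bar\rho$ be the Galois representation on its $p$-torsion. If $\bar\rho$ were reducible, then $p$ would divide the number of points over $\FF_2$ (see \S~5.4 of \cite{Ser72}), and this number is $4$. Inertia at any $\ell|n$ provides a transvection, so $\bar\rho$ has image $\GL_2(\FF_p)$. Its conductor $N$ is a square-free multiple of $n$.

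By Ramakrishna's method there is a finite set $\Sigma$ of primes $t\nmid Np$ with the following two properties.
\begin{itemize}
\item For $t\in\Sigma$ we have $t\not\equiv\pm1\bmod p$, and the eigenvalues of $\bar\rho({\rm Frob}_t)$ have ratio $t$.
\item Consider the deformations of $\bar\rho$ that have cyclotomic determinant, and are flat at $p$, minimal at the primes dividing $N$, of Steinberg form at $\Sigma$, and unramified elsewhere. Their universal ring is $\ZZ_p$.
\end{itemize}
For $p\geq7$ this is part of the main theorem of \cite{KR}. As noted there, the case $p=5$ follows from \cite{Tay}. (The method requires that $\ad^0\bar\rho$ and $\ad^0\bar\rho(1)$ be irreducible and non-isomorphic, with vanishing $H^1$ for the image of $\bar\rho$. This is true for $\GL_2(\FF_5)$. The centre acts non-trivially on the second module, and the diagonal torus acts on the $H^1$ of a Sylow $5$-subgroup in the first by the square of a root.)

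Put $M:=N\prod_{t\in\Sigma}t$, and regard newforms as having coefficients in $\overline\QQ_p$. By modularity, level lowering and level raising \cite{Wil95,Rib,DT}, some newform of weight $2$ for $\Gamma_0(M)$ has residual representation $\bar\rho$. By the second property above there is exactly one.

For a prime $r\nmid M$, the Eichler--Selberg formula gives the trace of $T_r$ on $S_2(\Gamma_0(M))$ as $r+1-\sigma_0(M)-\frac12\sum_sH_M(s^2-4r)$. Passing to the newforms $f$ of level $M$ we get
\begin{gather}\label{eqn:ES}
\sum_fa_r(f)-\mu(M)(r+1)=-\frac12\sum_{s^2<4r}C_\phi(s^2-4r),\qquad
\phi:=\prod_{\ell|M}(Y_\ell-1)\sH.
\end{gather}
Suppose that $\left(\frac r\ell\right)=-1$ for all $\ell|n$. Then each $D=s^2-4r$ is prime to $n$, so $C_\phi(D)=0$ unless every $\ell|n$ is inert in $\QQ(\sqrt D)$. Also, $C_\phi(D)$ is an integer multiple of $H(\Delta)$, where $\Delta$ is the discriminant of that field. So if no $\Delta$ as in the lemma exists, then (\ref{eqn:ES}) vanishes modulo $p$ for all such $r$.

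By Chebotarev's theorem, the virtual representation
\[
\Big(\sum_f\bar\rho_f-\mu(M)(1+\bar\varepsilon)\Big)\otimes\prod_{\ell|n}(1-\psi_\ell)
\]
over $\overline\FF_p$ then has trace zero. Here $\bar\varepsilon$ is the cyclotomic character and $\psi_\ell$ is the quadratic character of conductor $\ell$. Inertia at each $\ell|n$ acts unipotently in the first factor, so the non-trivial twists do not contain $\bar\rho$. Hence $\bar\rho$ occurs with multiplicity one. This contradicts the linear independence of the traces of irreducible representations.
\end{proof}

\subsection{Jacobi Forms}\label{sec:prp-jac}

We first record the effect of our operators on levels.

\begin{lem}\label{lem:level}
The operator $V_\ell$ maps $J(N)$ to $J(N\ell^2)$. If $\ell^2|N$ then $X_\ell$ preserves $J(N)$. If $\ell\nmid N$ then $Y_\ell$ maps $J(N)$ to $J(N\ell)$, and so $A_{\ell,k}$ maps $J(N)$ to $J(N\ell^k)$. The same statements hold for cusp forms.
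\end{lem}
\begin{proof}
These operators are parts of the Hecke operator of \S~4 of \cite{EZ}. For an integer matrix $\gamma$ of determinant $\ell^2$ put $\phi\|\gamma:=\sum_{\xi\in(\ZZ/\ell\ZZ)^2}\phi|_{2,1}(\ell^{-1}\gamma)|\xi$. Comparing Fourier expansions gives
\[
\phi\big\|\left(\begin{smallmatrix}\ell^2&0\\0&1\end{smallmatrix}\right)=\ell^3V_\ell\phi,\qquad
\sum_{b=1}^{\ell-1}\phi\big\|\left(\begin{smallmatrix}\ell&b\\0&\ell\end{smallmatrix}\right)=\ell^2X_\ell\phi.
\]
Such sums preserve holomorphy and vanishing at the cusps, so it remains to see which groups permute the cosets $\Gamma_0(N)\gamma$. The first coset is fixed by $\Gamma_0(N\ell^2)$. The other $\ell-1$ are permuted by $\Gamma_0(N)$ when $\ell^2|N$. When $\ell\nmid N$, the union of all $\ell$ cosets consists of the primitive matrices of determinant $\ell^2$ with first column divisible by $\ell$ and lower left entry divisible by $N$. This set is stable under $\Gamma_0(N\ell)$.
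\end{proof}

For $n$ square-free define
\begin{gather}\label{eqn:E}
\sE_n:=12\prod_{\ell|n}\frac{1-Y_\ell}{1-\ell}\,\sH=-1+O(q).
\end{gather}
The series $(1-Y_\ell)\sH=2\sH-\sH_\ell$ is twice the Cohen--Eisenstein series of level $\ell$, which lies in $J(\ell)$ (Lemma 3.1.1 and Proposition 3.4.1 of \cite{CDM1}). So $\sE_n\in J(n)$ for $n>1$. Since $(\ell+1)A_{\ell,1}=1+\ell\frac{1-Y_\ell}{1-\ell}$, Lemma \ref{lem:rad} gives
\begin{gather}\label{eqn:RE}
\iota(n)\sR_n=12\sH+\sum_{1<m|n}m\,\sE_m.
\end{gather}

For $n$ odd, the map $\phi\mapsto\sum_DC_\phi(D)q^{|D|}$ identifies $S(n)$ with Kohnen's plus space of cusp forms of weight $\frac32$ and level $4n$ (see \cite{EZ,Kra}). This space has a basis with integer coefficients (cf.\ \cite{SS}).

Finally we recall from Example 5 in \S~8.5 of \cite{DMZ} (see also \S~3.2 of \cite{CDM2}) that
\begin{gather}\label{eqn:psi}
\psi(\tau,z):=\sH(\tau,z)-\frac12\sum_{k\in\ZZ}q^{k^2}y^{2k}\frac{q^ky}{(1-q^ky)^2}
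\end{gather}
is a meromorphic Jacobi form of weight $2$, index $1$ and level $1$, with poles only at $z\in\ZZ\tau+\ZZ$.

\subsection{Optimality}\label{sec:prp-opt}

We use three facts from \S~3 of \cite{CDM2}. The form $\sR_N$ is $1$-optimal of level $N$. A $0$-optimal form is a cusp form. A $\opc$-optimal $\sG$-module exists if and only if $\copt(\sG)$ divides $\opc$. By the first two facts, $W$ is $\opc$-optimal if and only if
\begin{gather}\label{eqn:opt}
\phi^W_\sg\in\opc\,\sR_{o(\sg)}+S(o(\sg))\qquad\text{for all $\sg\in\sG$.}
\end{gather}

For $n$ square-free and prime to $p$, let $\beta_p(n)$ be the least integer $\beta\geq0$ for which $p^\beta\sR_n+S(n)$ contains a $p$-integral series. Thus $\beta_p(1)=0$. The modules behind (\ref{eqn:prime}) show that
\begin{gather}\label{eqn:betaprime}
\beta_p(\ell)\leq v_p\left(\num\left(\tfrac{\ell+1}6\right)\right).
\end{gather}
Indeed, for a $\opc$-optimal $\ZZ/\ell\ZZ$-module, the multiplicity series of the trivial character minus that of a non-trivial character lies in $\opc\,\sR_\ell+S(\ell)$.

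One may also attach a character of $\Gamma_0(o(\sg))\ltimes\ZZ^2$ to each conjugacy class, and ask that $\phi^W_\sg$ transform with that character. If $\alpha$ denotes such an assignment, one speaks of optimal modules for $(\sG,\alpha)$. We use non-trivial characters only in \S~\ref{sec:res-art}.

\subsection{Characters}\label{sec:prp-chr}

Fix $p$, and call an element {\em $p$-regular} if its order is prime to $p$.

\begin{lem}\label{lem:brauer}
Let $f:\sG\to\QQ$ depend only on the order of its argument. Then $f\in R(\sG)_{(p)}$ if and only if, for every $p$-regular $\sx$, the function $f_\sx(\su):=f(\sx\su)$ lies in $R(\sP_\sx)_{(p)}$.
\end{lem}
\begin{proof}
The inner products of $f$, of its restrictions, and of the $f_\sx$ with characters are Galois invariant, hence rational. Necessity follows by restricting to $\langle\sx\rangle\times\sP_\sx$. For sufficiency, Brauer's theorem (\S~10 of \cite{Ser77}) reduces us to subgroups $\mathsf C\times\sP$, with $\mathsf C$ cyclic of order prime to $p$ and $\sP$ a $p$-group. There we have $\langle f,\lambda\otimes\chi\rangle=\frac1{\#\mathsf C}\sum_{\sx\in\mathsf C}\overline{\lambda(\sx)}\langle f_\sx,\chi\rangle_\sP$, which is $p$-integral.
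\end{proof}

Let $\sP$ be a group of order $p^d$. Call $\sP$ {\em exceptional} if it is a non-abelian dihedral, semidihedral or generalized quaternion $2$-group, and set
\begin{gather}\label{eqn:e}
e(\sP):=\begin{cases}d-2&\text{if $\sP$ is exceptional,}\\ \max\{d-1,0\}&\text{otherwise.}\end{cases}
\end{gather}
A theorem of Frobenius (\S~11.2 of \cite{Ser77}) states that
\begin{gather}\label{eqn:frob}
p^{d-k}\delta_k\ \text{ is a virtual character of $\sP$ for $0\leq k\leq d$.}
\end{gather}

\begin{lem}\label{lem:e}
For $\lambda\in\QQ$ we have $\lambda(p\delta_0+\delta_1)\in R(\sP)_{(p)}$ if and only if $v_p(\lambda)\geq e(\sP)$.
\end{lem}
\begin{proof}
The case $d=0$ is clear. For $d\geq 1$ and $\chi$ irreducible put $s(\chi):=p\chi(\se)+\sum_{\su^p=\se}\chi(\su)$. We must show that the least value of $v_p(s(\chi))$ is $2$ if $\sP$ is exceptional, and $1$ otherwise. It is at least $1$ by (\ref{eqn:frob}).

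If $\sP$ is cyclic then $s(\chi)=p$ for faithful $\chi$. If $\sP$ is neither cyclic nor exceptional, then the number of solutions to $\su^p=\se$ is divisible by $p^2$, by theorems of Kulakoff and Alperin--Feit--Thompson (see \S~1 of \cite{Ber}). So $v_p(s(\chi))=1$ for the trivial character.

Let $\sP$ be exceptional. A non-linear $\chi$ has degree $2$ and vanishes outside a cyclic subgroup of index $2$. So $s(\chi)$ is $4$ if $\chi$ is faithful, and $8$ if not. For linear $\chi$, the number $s(\chi)-4$ is the sum of $\chi$ over the non-central involutions. These form two classes of size $2^{d-2}$ in the dihedral case, one such class with $d\geq4$ in the semidihedral case, and none in the quaternion case. So $4$ divides $s(\chi)$.
\end{proof}

\begin{pro}\label{pro:kappa}
For every $p$ we have $v_p(\kappa(\sG))=\max_\sx\big(v_p(\iota(o(\sx)))+e(\sP_\sx)\big)$, where $\sx$ runs over the $p$-regular elements of $\sG$.
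\end{pro}
\begin{proof}
If $o(\sx)$ is square-free then $\vartheta_\sx=(p\delta_0+\delta_1)/((p+1)\iota(o(\sx)))$, and otherwise $\vartheta_\sx=0$. So Lemmas \ref{lem:brauer} and \ref{lem:e} give the formula with $\sx$ restricted to square-free order. A general $\sx$ has a power of order $\rad(o(\sx))$. Passing to this power preserves $v_p(\iota(o(\sx)))$ and enlarges the centralizer. It does not decrease $e(\sP_\sx)$, by Lemma \ref{lem:e} and restriction.
\end{proof}

\section{Results}\label{sec:res}

We begin with two statements about congruences, one negative and one positive. They give the lower and the upper bound in the main theorem, respectively.

\subsection{Congruences}\label{sec:res-cng}

The first statement is that no Jacobi form can cancel a denominator in a multiple of $\sH$.

\begin{pro}\label{pro:obs}
Let $a\in\QQ$ and $\phi\in J(N)$, and let $M$ be a positive integer. If $aH(D)+C_\phi(D)\in\ZZ$ for all negative discriminants $D\equiv1\bmod M$, then $a\in\ZZ$.
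\end{pro}
\begin{proof}
Replace $M$ by a multiple, so that $M$ is even and $aM\in\ZZ$. Choose a prime $r>10$ that does not divide $M$, and put $L:=Mr$. For $s\equiv3\bmod M$ let $w(s):=1$ if $s\equiv5\bmod r$, and $w(s):=-1$ if $s\equiv0\bmod r$. Let $w(s):=0$ for all other $s\in\ZZ$. Since $w$ has period $L$ and mean zero, we may write $w(s)=\sum_{j=1}^{L-1}w_je^{2\pi ijs/L}$. With $\psi$ as in (\ref{eqn:psi}) put
\[
b(\tau)=\sum_{n\geq0}b_nq^n:=\sum_{j=1}^{L-1}w_j\,(a\psi+\phi)(\tau,j/L).
\]
This transforms with weight $2$ under a congruence subgroup (cf.\ Theorem 1.3 of \cite{EZ}). It is holomorphic at the cusps, because (\ref{eqn:psi}) shows that $q^{\lambda^2}\psi(\tau,\lambda\tau+\lambda')$ is bounded as $\Im(\tau)\to\infty$ for $(\lambda,\lambda')\in\QQ^2\setminus\ZZ^2$. It has period $1$, so it lies in $M_2(\Gamma_1(L'))$ for some $L'$. Expanding (\ref{eqn:psi}) we find for $n>0$ that
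\[
b_n=\sum_sw(s)(aH+C_\phi)(s^2-4n)-\frac a2\sum_{\substack{dd'=n\\ 0<d<d'}}(d'-d)\big(w(d+d')+w(-d-d')\big).
\]

Take $n=2\ell\ell'$, for primes $\ell\equiv\ell'\equiv1\bmod M$ with $\ell\equiv1$ and $\ell'\equiv2$ modulo $r$. If $w(s)\neq0$ then $s^2-4n\equiv1\bmod M$, so the first sum is an integer. Only the factorizations $1\cdot2\ell\ell'$ and $\ell\cdot2\ell'$ contribute to the second. Hence
\begin{gather}\label{eqn:b}
b_{2\ell\ell'}\equiv-\frac a2\big(2\ell\ell'-1+|2\ell'-\ell|\big)\bmod\ZZ.
\end{gather}

The ring $\TT$ generated by the Hecke operators on $M_2(\Gamma_1(L'))$ is a finitely generated abelian group. Let $\Lambda$ be its image under the additive map that sends $T$ to the coefficient of $q$ in $Tb$. This map sends $T_2T_\ell T_{\ell'}$ to $b_{2\ell\ell'}$, which is rational by (\ref{eqn:b}). Choose an integer $K>0$ with $K(\Lambda\cap\QQ)\subset\ZZ$. Then $b_{2\ell\ell'}$ modulo $\ZZ$ depends only on $T_\ell$ and $T_{\ell'}$ modulo $K\TT$.

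By the pigeonhole principle we may confine $\ell$ to an infinite set on which $T_\ell\bmod K\TT$ and $\ell\bmod2M$ are constant, and likewise for $\ell'$. Then the left side of (\ref{eqn:b}) is constant modulo $\ZZ$, while $2\ell'-\ell$ is constant modulo $2M$ and takes both signs. Subtracting two instances of (\ref{eqn:b}) with opposite signs gives $a(2\ell'-\ell)\in\ZZ$. Since $2\ell'-\ell\equiv1\bmod M$, it follows that $a\in\ZZ$.
\end{proof}

The second statement is that cusp forms do cancel the denominators of $\sE_n$.

\begin{pro}\label{pro:eis}
Let $n$ be square-free, with $p\nmid n$. Then $\sE_n+S(n)$ contains a $p$-integral series. Consequently $\beta_p(n)\leq v_p(\iota(n))$.
\end{pro}
\begin{proof}
The second claim follows from the first by (\ref{eqn:RE}). The series $\sE_1=12\sH$ is integral, and $\sE_{2m}=(Y_2-1)\sE_m$ for $m$ odd. So we may assume that $n$ is odd, with $r\geq1$ prime factors.

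Let $\mathcal K$ be the group of finitely supported integer vectors $a=(a_D)_{D<0}$ for which the functional $a(\phi):=\sum_Da_DC_\phi(D)$ vanishes on $S(n)$. It suffices to prove that
\begin{gather}\label{eqn:dual}
a(\sE_n)\in\ZZ_{(p)}\qquad\text{for all $a\in\mathcal K$.}
\end{gather}
Indeed, $S(n)$ has a basis with integer coefficients, so the quotient of $\bigoplus_D\ZZ$ by $\mathcal K$ is free of rank $\dim S(n)$. Thus $\mathcal K$ is a direct summand, and $a\mapsto a(\sE_n)$ extends from $\mathcal K$ to a $\ZZ_{(p)}$-valued functional on $\bigoplus_D\ZZ$. The extension differs from $\sE_n$ by a functional that kills $\mathcal K$, and any such functional is given by a cusp form.

Fix $a\in\mathcal K$. By Lemma \ref{lem:indiv} there is a fundamental discriminant $\Delta<-4$ such that every $\ell|n$ is inert in $\QQ(\sqrt\Delta)$, $p\nmid h(\Delta)$, and $\Delta D$ is not a square when $a_D\neq0$. For such $D$, each $Q\in\mathcal Q_n(\Delta D)$ defines an oriented closed geodesic $c_Q$ on $Y_0(n)$. Let $\chi_\Delta$ be the genus character. Thus $\chi_\Delta(Q)=\left(\frac\Delta m\right)$ if $Q$ represents an integer $m$ prime to $\Delta$, and $\chi_\Delta(Q)=0$ if there is no such $m$. Replacing $Q$ by $-Q$ negates both $c_Q$ and $\chi_\Delta(Q)$, so
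\[
Z(D):=\frac12\sum_{Q\in\mathcal Q_n(\Delta D)/\Gamma_0(n)}\chi_\Delta(Q)\,c_Q
\]
is an integral cycle. For $d|n$ the Atkin--Lehner involution $W_d$ permutes these classes $Q$, and multiplies $\chi_\Delta$ by $\left(\frac\Delta d\right)=\mu(d)$. So $W_dZ(D)=\mu(d)Z(D)$. Put $Z:=\sum_Da_DZ(D)$.

For $f\in S_2(\Gamma_0(n))$, the integrals $\int_{Z(D)}f(\tau)d\tau$ are the coefficients $C_\phi(D)$ of some $\phi\in S(n)$. This is Kohnen's form of the Shintani lift (Theorems 1 and 2 of \cite{Koh85}, after M\"obius inversion over the divisors of $n$). Since $a\in\mathcal K$, every holomorphic differential on $X_0(n)$ has period zero on $Z$. So $Z$ vanishes in $H_1(X_0(n),\ZZ)$, and therefore
\[
Z=\sum_{d|n}m_d\gamma_d\quad\text{in }H_1(Y_0(n),\ZZ)
\]
for some integers $m_d$. Here $\gamma_1$ is the loop from $\tau$ to $\tau+1$ about the infinite cusp, and $\gamma_d:=W_d\gamma_1$.

The only relation between these loops is that their sum is zero. When $\mu(d)=1$ the involution $W_d$ fixes $Z$, so it changes the vector $(m_{d'})$ by a constant vector. That constant is zero, because $W_d$ only permutes the entries. Hence $m_d$ depends only on $\mu(d)$, and we call its two values $m_\pm$.

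Let $E_2^*$ be the non-holomorphic Eisenstein series of weight $2$ and level $1$ with constant term $1$, and set
\[
\omega:=\sum_{d|n}\mu(d)\,W_d^*\big(E_2^*(\tau)d\tau\big).
\]
The non-holomorphic terms cancel, so $\omega$ is holomorphic on $Y_0(n)$. Its period on $\gamma_d$ is $\mu(d)u$, where $u:=\prod_{\ell|n}(1-\ell)$. Therefore
\begin{gather}\label{eqn:per1}
\int_Z\omega=2^{r-1}u\,(m_+-m_-).
\end{gather}

We now compute this period in a second way. At level $1$ we have Hecke's formula
\[
\sum_{Q\in\mathcal Q_1(\Delta D)/\SL_2(\ZZ)}\chi_\Delta(Q)\int_{c_Q}E_2^*(\tau)d\tau=12H(\Delta)H(D),
\]
which holds for all negative discriminants $D$ by Corollary 1.12 of \cite{ANS}. The geodesics of level $n$ above a geodesic $c_Q$ of level $1$ cover it with total degree $z_n(Q)$. For $\ell|n$ we have $\left(\frac{\Delta D}\ell\right)=-\left(\frac D\ell\right)$, $\chi_\Delta(\ell Q)=-\chi_\Delta(Q)$ and $c_{\ell Q}=c_Q$. So by (\ref{eqn:z}), inserting the weight $z_\ell(Q)$ into Hecke's formula applies $1-Y_\ell$ to its right side. Using $W_dZ(D)=\mu(d)Z(D)$ we obtain
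\begin{gather}\label{eqn:per2}
\int_{Z(D)}\omega=2^r\int_{Z(D)}E_2^*(\tau)d\tau=2^{r-1}u\,h(\Delta)\,C_{\sE_n}(D).
\end{gather}
Comparing (\ref{eqn:per1}) with (\ref{eqn:per2}) gives $h(\Delta)\,a(\sE_n)=m_+-m_-\in\ZZ$. This proves (\ref{eqn:dual}).
\end{proof}

\subsection{Modules}\label{sec:res-mod}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\sG$ be a finite group. Then $\copt(\sG)$ divides $\kappa(\sG)$, and $\kappa(\sG)$ divides $12\,\copt(\sG)$. Moreover, for every prime $p$ we have
\begin{gather}\label{eqn:upper}
v_p(\copt(\sG))\leq\max\Big\{0,\ \ v_p(\#\sG)-1-v_p(12),\ \ \max_{\sx\neq\se}\big(\beta_p(\rad(o(\sx)))+e(\sP_\sx)\big)\Big\},
\end{gather}
where $\sx$ runs over the non-trivial $p$-regular elements of $\sG$.
\end{thm}

\begin{rmk}
Formula (\ref{eqn:pgeq5}) follows from this and Proposition \ref{pro:kappa}. For each admissible $\opc$, the $\opc$-optimal modules form a torsor for the lattice of $0$-optimal ones (Proposition 3.3.1 of \cite{CDM2}). That lattice is cut out by the linear conditions (\ref{eqn:opt}) with $\opc=0$.
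\end{rmk}

The next lemma provides the congruences between levels that differ by a power of $p$.

\begin{lem}\label{lem:ppart}
Let $\phi$ be a $p$-integral series, let $D$ be a discriminant, and let $\sP$ be a group of order $p^d$. Let $c_k$ be the coefficient of $A_{p,k}\phi$ at $D$, and define $f$ on $\sP$ by $f(\su):=c_k$ when $o(\su)=p^k$. Then $p^{e(\sP)}f\in R(\sP)_{(p)}$. If $X_p\phi=0$ then $p^{\max\{d-2,0\}}f\in R(\sP)_{(p)}$.
\end{lem}
\begin{proof}
The $c_k$ lie in $\ZZ_{(p)}$, and $f=c_d+\sum_{k<d}(c_k-c_{k+1})\delta_k$. Put $\epsilon:=\left(\frac Dp\right)$. From (\ref{eqn:A}) we get
\[
c_0-c_1\equiv p\epsilon c_0\bmod p^2,\qquad c_1-c_2\equiv\epsilon^2c_0\bmod p.
\]
For $d\leq1$ we conclude from (\ref{eqn:frob}) that $f\in R(\sP)_{(p)}$. For $d\geq2$ we conclude that
\[
p^{d-2}f\equiv p^{d-2}c_0(p\epsilon\delta_0+\epsilon^2\delta_1)\bmod R(\sP)_{(p)}.
\]
The right side vanishes if $X_p\phi=0$, and $p$ times it always lies in $R(\sP)_{(p)}$. For $p=2$ it is congruent to $2^{d-2}c_0\epsilon^2(2\delta_0+\delta_1)$, which lies in $R(\sP)_{(2)}$ for exceptional $\sP$ by Lemma \ref{lem:e}.
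\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be $\opc$-optimal, and let $\chi$ be an irreducible character of $\sG$. If $N$ is not square-free then, by Lemma \ref{lem:rad}, the coefficients of $\sR_N$ vanish at discriminants prime to $N$. So by (\ref{eqn:RE}) and (\ref{eqn:opt}) there is a $\phi\in J(\#\sG)$ such that, for $D$ prime to $\#\sG$, the multiplicity of $\chi$ in $W_D$ is
\[
12\opc\,\langle\vartheta,\chi\rangle H(D)+C_\phi(D).
\]
The number $\langle\vartheta,\chi\rangle$ is rational, so Proposition \ref{pro:obs} shows that $12\opc\langle\vartheta,\chi\rangle\in\ZZ$. This holds for all $\chi$, so $\kappa(\sG)$ divides $12\opc$.

Next we prove (\ref{eqn:upper}). Write $v$ for its right side. For each order $n$ of a $p$-regular element put $\beta(n):=\beta_p(\rad(n))$, and choose a $p$-integral series in $p^{\beta(n)}\sR_{\rad(n)}+S(\rad(n))$. Apply to it the product of operators $1-X_\ell^2$ and $V_\ell$ that carries $\sR_{\rad(n)}$ to $\sR_n$ (cf.\ (\ref{eqn:A})). By Lemma \ref{lem:level} the result is a $p$-integral series $F_n\in p^{\beta(n)}\sR_n+S(n)$. For $n=1$ we take $F_1=12\sH$. Now set
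\[
\phi_\sg:=p^{v-\beta(n)}A_{p,k}F_n\qquad\text{when $o(\sg)=np^k$ and $p\nmid n$.}
\]
By Lemmas \ref{lem:rad} and \ref{lem:level} we have $\phi_\sg\in p^v\sR_{o(\sg)}+S(o(\sg))$.

We claim that $f:\sg\mapsto C_{\phi_\sg}(D)$ lies in $R(\sG)_{(p)}$ for every $D$. By Lemma \ref{lem:brauer} it suffices to treat each $f_\sx$. For $\sx\neq\se$ we have $v-\beta(o(\sx))\geq e(\sP_\sx)$, so Lemma \ref{lem:ppart} applies.

For $\sx=\se$ let $\#\sP_\se=p^d$, so that $v+v_p(12)\geq\max\{d-1,0\}$. If $p\geq5$ then Lemma \ref{lem:ppart} applies again. For $p\leq3$ we use the fact that $H(D)$ is an integer for $D<0$, except that $H(-3m^2)\equiv\frac13$ and $H(-4m^2)\equiv\frac12$ modulo $\ZZ$.
\begin{itemize}
\item For $p=3$ we have $12\sH=3\phi'+\phi''$, with $\phi'$ and $\phi''$ integral and $X_3\phi''=0$.
\item For $p=2$ we have $12\sH=4\phi'+2\phi''-1$, with $\phi'$ and $\phi''$ integral and $X_2\phi''=0$.
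\end{itemize}
In both cases the first assertion of Lemma \ref{lem:ppart} handles $\phi'$, and the second handles $\phi''$. The constant series is fixed by every $A_{p,k}$, so it contributes a multiple of the trivial character. This proves the claim.

The $\phi_\sg$ have rational coefficients with bounded denominators. So for some integer $m$ prime to $p$, the series $m\phi_\sg$ are the graded traces of a virtual $\sG$-module. This module is $mp^v$-optimal, which proves (\ref{eqn:upper}).

Finally, Propositions \ref{pro:kappa} and \ref{pro:eis} show that $v\leq v_p(\kappa(\sG))$ for every $p$. So $\copt(\sG)$ divides $\kappa(\sG)$.
\end{proof}

\subsection{Examples}\label{sec:res-exa}

The bounds of Theorem \ref{thm:main} meet when the identity element makes the dominant contribution.

\begin{thm}\label{thm:spor}
For the Mathieu groups we have the following values.
\begin{center}
\begin{tabular}{c|ccccc}\toprule
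$\sG$&$\sM_{11}$&$\sM_{12}$&$\sM_{22}$&$\sM_{23}$&$\sM_{24}$\\\midrule
$\kappa(\sG)$&$12$&$288$&$192$&$192$&$4608$\\
$\copt(\sG)$&$2$&$24$&$16$&$16$&$384$\\\bottomrule
\end{tabular}
\end{center}
For the monster we have $\copt=\kappa/12=2^{43}\cdot3^{18}\cdot5^8\cdot7^5\cdot11\cdot13^2$.
\end{thm}
\begin{proof}
We take the group data from \cite{atlas}. By Proposition \ref{pro:kappa}, only the primes $2$ and $3$ divide $\kappa$ for a Mathieu group.

In the order displayed, the Sylow $2$-subgroups have orders $2^4,2^6,2^7,2^7,2^{10}$, and only the first is exceptional. For $\sx\neq\se$ of odd order, $\#\sP_\sx$ is at most $2,4,4,4,8$, respectively. The orders of such $\sx$ are $3$, $5$ and $11$, together with $7$ in the last three groups, $15$ and $23$ in the last two, and $21$ in the last. Proposition \ref{pro:kappa} now gives the stated $2$-parts of $\kappa$.

Using (\ref{eqn:betaprime}) for prime orders and Proposition \ref{pro:eis} for the others, (\ref{eqn:upper}) bounds $v_2(\copt)$ by $1,3,4,4,7$. The last four of these equal the lower bound $v_2(\kappa)-2$. For $\sM_{11}$ we restrict to a subgroup of order $3$, and (\ref{eqn:prime}) shows that $\copt$ is even.

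The Sylow $3$-subgroups have orders $9,27,9,9,27$, and $e(\sP_\sx)=0$ for all $3$-regular $\sx\neq\se$. For such $\sx$ the integer $\rad(o(\sx))$ is a prime in $\{2,5,7,11,23\}$, or $10$ (in $\sM_{12}$ and $\sM_{24}$), or $14$ (in $\sM_{23}$ and $\sM_{24}$). This gives the stated $3$-parts of $\kappa$. By (\ref{eqn:betaprime}), $\beta_3$ vanishes on the listed primes. So Theorem \ref{thm:main} gives the stated $3$-parts of $\copt$ once we know that $\beta_3(10)\leq1$ and $\beta_3(14)=0$.

The first of these follows from $3\sR_{10}=(2Y_2-1)\sR_5$. For the second we use
\[
8\sR_{14}=8\sH_2-8\sR_7+14\cdot\tfrac13(1+Y_2)\sE_7.
\]
The series $\sH_2$ is $3$-integral by (\ref{eqn:HN}). The series $-\frac13(1+Y_2)\sE_7$ is a weighted average of the Jacobi theta series of the Eichler orders of level $2$ in the definite quaternion algebra of discriminant $7$ (see \cite{LSZ}). These have integer coefficients and belong to one genus, so each differs from the average by a cusp form. Hence $\beta_3(14)=0$.

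The order of the monster is $2^{46}3^{20}5^97^611^213^3$ times a square-free product of larger primes. Its element orders are at most $119$, so $\iota(o(\sx))\leq240$, and no prime $p\geq11$ divides any $\iota(o(\sx))$. For $p=2,3,5,7$ and $p$-regular $\sx\neq\se$, the order of $\sP_\sx$ is at most $2^{21},3^{13},5^6,7^3$, respectively. So for every $p$ dividing the order, the middle term in (\ref{eqn:upper}) is maximal, and it equals $v_p(\kappa/12)$.
\end{proof}

Thus the second divisibility in Theorem \ref{thm:main} can be an equality. The first can also be an equality, both at $2$ and at $3$.

\begin{pro}\label{pro:sharp}
For $\sG=\ZZ/65\ZZ$ we have $v_2(\copt(\sG))=v_2(\kappa(\sG))=2$. For $\sG=\ZZ/7\ZZ\times(\ZZ/3\ZZ)^2$ we have $v_3(\copt(\sG))=v_3(\kappa(\sG))=1$.
\end{pro}
\begin{proof}
The valuations of $\kappa$ come from Proposition \ref{pro:kappa}, so only lower bounds on $\copt$ are needed. Let $W$ be $\opc$-optimal.

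For $n\in\{7,21,65\}$ all cusp forms of weight $2$ and level $n$ are new. By \cite{Koh82}, $S(n)$ then has a basis indexed by the newforms $f$. The basis element attached to $f$ has vanishing coefficient at $D$ whenever $-\left(\frac D\ell\right)$ is the eigenvalue of $W_\ell$ on $f$ for some $\ell|n$.

The curve $X_0(65)$ has genus $5$. The involutions $W_5$ and $W_{13}$ have no fixed points, and $W_{65}$ has $h(-260)=8$. So their traces on cusp forms are $1$, $1$ and $-3$, and the space on which $W_5=W_{13}=-1$ has dimension $\frac14(5-1-1-3)=0$. Since $-7$ is a non-residue modulo $5$ and modulo $13$, every form in $S(65)$ vanishes at $D=-7$. By Lemma \ref{lem:rad}, a generator of $\ZZ/65\ZZ$ therefore has trace $12\opc/((1-5)(1-13))=\opc/4$ on $W_{-7}$. Hence $4|\opc$.

We have $S(7)=0$. The involution $W_7$ acts without fixed points on the genus one curve $X_0(21)$, so its eigenvalue is $+1$. Hence every form in $S(21)$ vanishes at $D=-4$. By Lemma \ref{lem:rad}, elements of orders $7$ and $21$ have traces $-\opc$ and $\opc/2$ on $W_{-4}$. For $\sx$ of order $7$, the inner product of $\su\mapsto\tr(\sx\su|W_{-4})$ with a non-trivial character of $(\ZZ/3\ZZ)^2$ is then $-\opc/6$. This must be an algebraic integer, so $3|\opc$.
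\end{proof}

\subsection{Congruent Numbers}\label{sec:res-art}

Let $n$ be a square-free positive integer, and write $n=jm$ with $j\in\{1,2\}$ and $m$ odd. Then $n$ is congruent if and only if the elliptic curve $E^{(n)}:v^2=u^3-n^2u$ has positive rank. Following Tunnell \cite{Tun} we define
\[
f_j(\tau)=\sum_ka_j(k)q^k:=\eta(8\tau)\eta(16\tau)\sum_{s\in\ZZ}q^{2js^2}.
\]
As eta quotients, these are
\[
f_1(\tau)=\frac{\eta(4\tau)^5\eta(16\tau)}{\eta(2\tau)^2\eta(8\tau)},\qquad
f_2(\tau)=\frac{\eta(8\tau)^6}{\eta(4\tau)^2\eta(16\tau)}.
\]
The group $\Gamma_0(4)$ acts by a multiplier system on each of the two theta series $\theta_{1,r}:=\sum_{s\equiv r\bmod 2}q^{s^2/4}y^s$. So $f_j\theta_{1,0}$ is a cuspidal Jacobi form of weight $2$, index $1$ and level $16$, with some character $\rho_j$.

We consider two settings, and in each we attach numbers $t(n)$ and $\lambda$ to an optimal module $W$ for $(\sG,\alpha)$.
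\begin{itemize}
\item[(a)] Here $\sG=\sM_{11}$, the assignment $\alpha$ is that of Theorem 4.2.5 of \cite{CDM2}, and $n\equiv3\bmod8$. Fix $\sg$ of order $8$, and put $t(n):=\tr(\sg|W_{-n})$ and $\lambda:=t(3)/2$.
\item[(b)] Here $n$ is arbitrary, and $\sG$ is any finite group with non-conjugate cyclic subgroups $\langle\sg_1\rangle$ and $\langle\sg_2\rangle$ of order $16$. The O'Nan group and the monster are examples \cite{atlas}. The assignment $\alpha$ attaches $\rho_j$ to the generators of the conjugates of $\langle\sg_j\rangle$, and the trivial character to all other elements. Put $t(n):=\tr(\sg_j|W_{-4m})$ and $\lambda:=t(j)$.
\end{itemize}

\begin{thm}\label{thm:cng}
In both settings $t(n)=\lambda a_j(m)$ for every optimal module $W$, and there is a $\opc$-optimal $W$ with $\opc>0$ such that $\lambda\neq0$ for every $n$ in the setting. If $\lambda\neq0$ then the following are equivalent.
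\begin{enumerate}
\item[(i)] The trace $t(n)$ is non-zero.
\item[(ii)] The integer $n$ is not congruent, and $\Sha(E^{(n)})$ is finite.
\item[(iii)] The integer $n$ is not congruent, and $\Sha(E^{(n)})[p^\infty]$ is finite for some prime $p$.
\end{enumerate}
When these conditions hold we have $\#\Sha(E^{(n)})=\big(t(n)/(\lambda\sigma_0(m))\big)^2$. They hold for a subset of density one among the $n\equiv1,2,3\bmod8$ in the setting.
\end{thm}
\begin{proof}
Consider setting (a). By \S~4.2 of \cite{CDM2}, the part of $\phi^W_\sg$ supported on odd discriminants is a multiple of the cusp form $\varphi_{8|4}$ defined there. For $n\equiv3\bmod8$ the coefficient of $\varphi_{8|4}$ at $-n$ is $a_1(n)/2$ (cf.\ \S~4.3 of op.\ cit., noting that $a_1(3)=2$). So $t(n)=\lambda a_1(n)$. The module of Proposition 4.2.7 of op.\ cit.\ has $\opc=2$ and $\lambda=-2$.

Consider setting (b), and let $h=\sum_k\tr(\sg_j|W_{-4k})q^k$ be the coefficient of $\theta_{1,0}$ in $\phi^W_{\sg_j}$. This is a holomorphic mock modular form for $\Gamma_0(16)$ with the weight and multiplier system of $f_j$. Its shadow times $f_j$ is a cusp form of weight $2$ for $\Gamma_0(16)$, which has genus zero. So the shadow vanishes, and $h/f_j$ is a modular function on $X_0(16)$ with poles only at cusps.

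The orders of $f_1$ at the cusps $0,\frac12,\pm\frac14,\frac18,\infty$ are $\frac18,\frac18,\frac58,\frac12,1$. Those of $f_2$ are $\frac18,\frac18,\frac18,\frac32,1$. So $h/f_j$ has at worst simple poles at $\frac18$ and $\infty$, and no others. The function
\[
T:=\frac{\eta(8\tau)^6}{\eta(4\tau)^2\eta(16\tau)^4}=q^{-1}+2q^3+\cdots
\]
has divisor $(\frac18)-(\infty)$. Hence $h$ is a linear combination of $f_jT$, $f_j$ and $f_j/T$. Both $f_j$ and $T$ involve only odd powers of $q$, so the odd part of $h$ is a multiple of $f_j$. This proves that $t(n)=\lambda a_j(m)$.

For existence, attach $(\#\sG-\opc T)f_j\theta_{1,0}$ to the generators of the conjugates of $\langle\sg_j\rangle$, and $\opc\sR_{o(\sg)}$ to every other element $\sg$. These forms are all $\opc$-optimal. For suitable $\opc>0$ their coefficients lie in $(\#\sG)\ZZ$. A class function with such values that depends only on the cyclic subgroup generated by its argument is a virtual character. So we obtain a module with $\lambda=\#\sG$.

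Now suppose that $\lambda\neq0$. By Theorem 3 of \cite{Tun}, $L(E^{(n)},1)$ is a non-zero multiple of $a_j(m)^2$, so (i) is equivalent to $L(E^{(n)},1)\neq0$. This implies (ii) by \cite{CW,Rub}, and (ii) implies (iii). Condition (iii) says that the $p^\infty$-Selmer group is finite. For a curve with complex multiplication and any $p$, this forces $L(E^{(n)},1)\neq0$ by Theorem 1.1 of \cite{BT}.

When $L(E^{(n)},1)\neq0$ the full Birch--Swinnerton-Dyer formula holds for $E^{(n)}$, by Corollary 2 of \cite{BF}. As computed in \cite{Tun}, this formula reads $\#\Sha(E^{(n)})=(a_j(m)/\sigma_0(m))^2$. The density statement is Theorem 1.2 of \cite{BT}, which relies on Smith's work on $2^\infty$-Selmer groups.
\end{proof}

\begin{rmk}
Write $m_d$ for the multiplicity in $W_{-n}$ of the irreducible $\sM_{11}$-module of dimension $d$, for $d\in\{1,11,45,55\}$. In setting (a) the real part of $t(n)$ is $m_1-m_{11}-m_{45}+m_{55}$. When $3|n$ it is also $4m_{55}$, by the computation in \S~4.3 of \cite{CDM2}. So Theorem \ref{thm:cng} contains Theorem 4.3.1 of op.\ cit. The characters in setting (b) are chosen to fit Tunnell's forms, and we do not claim that they arise from moonshine.
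\end{rmk}

\begin{rmk}
Removing the finiteness condition from (iii) amounts to proving that $L(E^{(n)},1)=0$ implies that $E^{(n)}$ has positive rank. We do not prove this case of the Birch--Swinnerton-Dyer conjecture.
\end{rmk}

\end{document}
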